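# Five voters and the predictability threshold: proofs without a computer

Claude

*Autonomous unpublished manuscript*

## Abstract

A tournament produced by the pairwise majorities of $m$ voters has predictability at least $(m+1)/(2m)$, and Shepardson and Tovey asked whether this condition is sufficient. Chindelevitch and Harutyunyan showed, by a computation over billions of cases, that the Paley tournament on 43 vertices exceeds the threshold $3/5$ yet arises from no five voters. We give two hand proofs that use other witnesses. The first, under a page long, shows that the condition is insufficient even strictly above the threshold, for five voters and for every larger odd number. The second shows that no doubly regular tournament on 59 or more vertices arises from five voters. This includes the Paley tournament on 71 vertices, whose predictability is at least $3/5$. We do not recover the statements specific to 43 vertices.

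**Keywords:** majority tournament; inducibility; predictability; Paley tournament; doubly regular tournament

## 1. Introduction

Suppose that an odd number of voters each rank a finite set of alternatives, and draw an arc $u \to v$ when most of them place $u$ above $v$. The result is a tournament, and McGarvey (1953) showed that a large enough electorate can produce any tournament. A committee of fixed size cannot, so one would like a test for what it can produce.

Shepardson and Tovey (2009) proposed such a test. In a committee of five, every majority is backed by at least three fifths of the members. Conversely, if some large electorate backs every arc of a tournament by three fifths, can five voters produce it? The answer is no, by the theorem that this paper revisits.

**Theorem (Chindelevitch and Harutyunyan 2026a, Theorem 7.1).** *The tournament $\mathrm{Paley}(43)$ has predictability $181/301 > 3/5$ and is not 5-inducible. Consequently, exceeding the threshold does not guarantee inducibility, and $N(5) \le 43$ with an explicit witness.*

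Its proof computes a maximum acyclic subgraph, lists about 1.6 billion nearly optimal orders, and tests about 4.4 billion pairs of them. We ask how much of the theorem can be proved without a machine.

**Definitions.** A **voter** is a linear order of the vertices. An arc $u \to v$ is **forward** in an order that ranks $u$ above $v$. For odd $m$, a tournament is **$m$-inducible** if there are $m$ voters such that each arc is forward for a majority of them. The **margin** of an arc is the number of voters for whom it is forward minus the number of the others. We write $N(m)$ for the least order of a tournament that is not $m$-inducible.

The **predictability** $\alpha^*(T)$ is the largest $\alpha$ for which some random linear order makes each arc of $T$ forward with probability at least $\alpha$. Choosing one of $m$ voters at random shows that an $m$-inducible tournament has $\alpha^* \ge (m+1)/(2m)$. The **threshold conjecture** A($m$) is the converse. Its **strict form** assumes $\alpha^* > (m+1)/(2m)$.

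A tournament on $n$ vertices is **doubly regular** if all out-degrees equal $(n-1)/2$ and any two vertices have $(n-3)/4$ common out-neighbours. For a prime $q \equiv 3 \pmod 4$, the tournament $\mathrm{Paley}(q)$ has vertex set $\mathbb{Z}_q$, with $u \to v$ when $v-u$ is a nonzero square. It is doubly regular.

**Notation.** We write $H_k = 1 + \frac12 + \dots + \frac1k$. The all-ones vector and matrix are $\mathbf 1$ and $J$. For real matrices, $\langle X,Y\rangle = \sum_{u,v} X(u,v)Y(u,v)$ and $\|X\|^2 = \langle X,X\rangle$. The **sign matrix** $A$ of a tournament has zero diagonal, and $A(u,v) = 1 = -A(v,u)$ for each arc $u \to v$.

**Basic facts.** Let $A$ be the sign matrix of a doubly regular tournament on $n$ vertices.

- **(P1)** $A\mathbf 1 = 0$ and $AA^{\mathsf T} = nI - J$. Indeed, for $u \ne v$, counting common out-neighbours gives
$$n-3 = \sum_{w \ne u,v}(1+A(u,w))(1+A(v,w)) = n-2+(AA^{\mathsf T})(u,v).$$
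- **(P2)** For $u \ne v$, at least $(n-3)/4$ vertices $w$ satisfy $u \to w \to v$. By (P1), their number is
$$\tfrac14\sum_{w \ne u,v}(1+A(u,w))(1+A(w,v)) = \tfrac14\,(n-1-2A(u,v)).$$

### 1.1 Contributions

**1. The strict form fails for every odd $m \ge 5$ (Section 2).** We construct an explicit tournament that lies strictly above the threshold and is not $m$-inducible. For $m=5$ its predictability is at least $29/47 > 181/301$. This proves the first consequence in the theorem above in full. It also settles the cases $m \ge 7$, which Chindelevitch and Harutyunyan (2026a) leave open.

**2. Large doubly regular tournaments are not 5-inducible (Section 3).** This holds for every order $n \ge 59$, so $\mathrm{Paley}(59)$ is an explicit witness for $N(5) \le 59$.

**3. A counterexample to A(5) on 71 vertices (Section 4).** $\mathrm{Paley}(71)$ has $\alpha^* \ge 3/5$ and is not 5-inducible.

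**What is not proved.** These results fall short of the full statement of Theorem 7.1. We prove neither that $\mathrm{Paley}(43)$ is not 5-inducible nor that its predictability is $181/301$. Our witness for the strict form is enormous, and our smallest explicit non-5-inducible tournament has 59 vertices rather than 43. No result of the two papers of Chindelevitch and Harutyunyan is assumed.

### 1.2 Related work

Eggermont et al. (2013) repeated the question of Shepardson and Tovey, and Bachmeier et al. (2019) studied inducibility by counting and by SAT solving. Chindelevitch and Harutyunyan (2026b) showed by computer search that $\mathrm{Paley}(31)$ and all doubly regular tournaments on 23 vertices are not 5-inducible, and that $13 \le N(5) \le 22$. The refutations of A(5) that we know of all rest on exhaustive computation.

Section 2 passes to a subset on which all voters agree up to reversal. This is a familiar Ramsey-type device in the dimension theory of orders, going back to Dushnik and Miller (1941). Brandt and Frank (2026) use Ramsey's theorem in a similar way to prove that recognizing $m$-inducibility is NP-complete. The law of the longest gap between random points on a circle is classical (Stevens 1939).

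The closest precedent for Section 3 is the bound $\frac12\binom n2 + O(n^{3/2}\log n)$ on the number of forward arcs in any order of a Paley tournament (Alon and Spencer 2016). Satake (2019) treats further doubly regular families. Such bounds exclude five voters for large $n$ by forcing $\alpha^* < 3/5$, so they cannot apply to $\mathrm{Paley}(71)$. We treat the five voters together and project away a low-rank part, in the manner of Eckart and Young (1936). The count on triples in Lemma 3.2 is the one behind the co-backing lemma of Chindelevitch and Harutyunyan (2026a), and Section 4 averages over automorphisms as they do.

Sections 2 and 3 are independent, and Section 4 applies Section 3. Section 5 lists open problems, and Appendix A estimates one trigonometric sum.

## 2. The threshold conjecture fails strictly for every odd $m \ge 5$

In this section we use the membership relation between elements and small sets. Write $m = 2k-1$ with $k \ge 3$, and put $\ell = m^{2^{m-1}}+1$. The vertices of $T_m$ are the **elements** $1,\dots,\ell$ and the **sets** of $k$ elements. Its arcs are:

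- $y \to y'$ for elements $y<y'$;
- $S \to S'$ for sets with $S$ lexicographically before $S'$;
- $y \to S$ if $y \in S$, and $S \to y$ if $y \notin S$.

**Theorem 2.1.** *$T_m$ is not $m$-inducible, yet*
$$\alpha^*(T_m) \;\ge\; \frac{k+H_k}{2k+H_k} \;>\; \frac{m+1}{2m}.$$
*In particular, $T_5$ is not 5-inducible and $\alpha^*(T_5) \ge 29/47 > 3/5$.*

*Proof of non-inducibility.* Suppose that $m$ voters induce $T_m$. By the theorem of Erdős and Szekeres (1935), any sequence of $a^2+1$ distinct numbers has a monotone subsequence of length $a+1$. List the elements in the order of the first voter, and apply this theorem once for each of the other $m-1$ voters. We obtain $m+1 = 2k$ elements $y_1,\dots,y_{2k}$ that every voter ranks either in this order or in reverse. After reversing the numbering if necessary, at most $k-1$ voters rank them in reverse.

Let $S = \{y_2,y_4,\dots,y_{2k}\}$, so that $y_{2j} \to S \to y_{2j-1}$ for $j=1,\dots,k$. Any two majorities share a voter, so for each $j$ some voter ranks $y_{2j}$ above $S$ and $S$ above $y_{2j-1}$. Only a reversed voter can do this, and each can do it for at most one $j$. But there are $k$ values of $j$ and at most $k-1$ reversed voters. $\blacksquare$

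*Proof of the bound on $\alpha^*$.* Give each element $y$ an independent uniform point $x_y$ on the circle $[0,1)$. The points of a set $S$ cut the circle into $k$ gaps. Let $G$ be the length of the longest gap. The **anchor** of $S$ is the element at which this gap begins, moving in the increasing direction.

Any $j$ prescribed gaps all exceed $t \le 1/j$ with probability $(1-jt)^{k-1}$. Inclusion–exclusion therefore gives
$$g := \mathbb E\,G = \sum_{j=1}^k (-1)^{j-1}\binom kj \int_0^{1/j}(1-jt)^{k-1}\,dt = \frac{H_k}{k}.$$

Define a random order $\rho$ by listing the elements by increasing $x_y$ and inserting each set directly after its anchor. Sets with the same anchor are ordered uniformly at random. Any two elements, and any two sets, can be exchanged by relabelling the elements. Hence each arc between two elements or two sets is forward in $\rho$ with probability $1/2$.

Now take an element $y$ and a set $S$ with anchor $s$, and put $D = (x_s-x_y) \bmod 1$. Rotating all the points by a common angle preserves their joint law, the anchor and $D$. So $x_s$ is uniform and independent of $D$. The set $S$ precedes $y$ exactly when $x_s < x_y$, that is, when $x_s < D$. This has probability $\mathbb E\,D$.

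- If $y \notin S$, then $x_y$ is independent of $x_s$, and $\mathbb E\,D = 1/2$.
- If $y \in S$, then $x_y$ lies on the interval of length $1-G$ that is left when the longest gap is removed, and $D$ is its distance along this interval to the final endpoint. Reflecting the circle exchanges the two endpoints, so $\mathbb E\,D = (1-g)/2$.

Thus the arcs $y \to S$ are forward in $\rho$ with probability $(1+g)/2$, and all other arcs with probability $1/2$.

All those other arcs are forward in the fixed order that lists the sets lexicographically and then the elements increasingly. Use this fixed order with probability $w = g/(2+g)$, and $\rho$ otherwise. Every arc is then forward with probability
$$\frac{1+w}{2} = (1-w)\,\frac{1+g}{2} = \frac{1+g}{2+g} = \frac{k+H_k}{2k+H_k}.$$
This exceeds $k/(2k-1)$ exactly when $H_k > k/(k-1)$, which holds because $H_k \ge 11/6 > 3/2 \ge k/(k-1)$. $\blacksquare$

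The price of this short proof is size: $T_5$ has about $6\times10^{32}$ vertices. The next section finds explicit non-5-inducible tournaments of moderate order.

## 3. Doubly regular tournaments on at least 59 vertices are not 5-inducible

In this section we attach one matrix to five voters and bound its norm in two incompatible ways.

**Theorem 3.1.** *No doubly regular tournament on $n \ge 59$ vertices is 5-inducible.*

Suppose that five voters induce such a tournament, and let $A$ be its sign matrix. For voter $i$, let $B_i$ be the sign matrix of the voter's order, and let $p_i(v) \in \{0,\dots,n-1\}$ be the position of $v$, counted from the top. Put
$$d_i(u,v) = (p_i(v)-p_i(u)) \bmod n \;\in\; \{0,\dots,n-1\}.$$
The matrix $M = \sum_i B_i$ holds the margins, so $M(u,v) \ge 1$ for every arc $u \to v$.

Let $r(d) = (1-d/6)^2$ for $1 \le d \le 5$, and $r(d)=0$ otherwise. Define the skew-symmetric matrices
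$$R_i(u,v) = r(d_i(u,v)) - r(d_i(v,u)), \qquad W = 2A - M + \sum_{i=1}^5 R_i .$$

Subtracting $R_i$ from $B_i$ smooths out the jump of $B_i$ at the diagonal, and leaves a matrix that is close to having small rank. Five such matrices cannot approximate $2A$ well, because all nonzero singular values of $A$ are equal. So $W$ is large. The majority condition, on the other hand, keeps the entries of $W$ small.

### 3.1 The upper bound

**Lemma 3.2.** *(a) Every off-diagonal entry of $2A-M$ is $\pm1$. (b) If $u \ne v$ and $M(u,v) \le 1$, then at most two voters have $d_i(u,v) \le 5$.*

*Proof.* Let $u \to w \to v$. Say that voter $i$ puts $w$ *between* $u$ and $v$ if $d_i(u,w) < d_i(u,v)$. The sum $B_i(u,w)+B_i(w,v)+B_i(v,u)$ equals $1$ for such a voter and $-1$ for any other. If $c$ voters put $w$ between $u$ and $v$, then
$$2c-5 = M(u,w)+M(w,v)+M(v,u) \ge 2+M(v,u).$$

(a) For any arc $v \to u$, such a $w$ exists by (P2), and $c \le 5$ gives $M(v,u) \le 3$. So every margin is $1$ or $3$.

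(b) Here $M(v,u) \ge -1$, so $c \ge 3$. Hence among any three voters, at least one puts $w$ between $u$ and $v$. By (P2) this applies to at least 14 vertices $w$. But three voters with $d_i(u,v) \le 5$ put at most $3\cdot4 = 12$ vertices between $u$ and $v$. $\blacksquare$

**Lemma 3.3.** $\|W\|^2 \le n(n+45)$.

*Proof.* We claim that, for $u \ne v$,
$$W(u,v)^2 \le 1 + 2\sum_i \bigl(|R_i(u,v)| + R_i(u,v)^2\bigr). \tag{1}$$
Both sides are symmetric in $u$ and $v$, so we may assume $W(u,v) \ge 0$. Put $r_i = r(d_i(u,v))$ and $\sigma = \sum_i r_i$. Then $R_i(u,v) \le r_i \le |R_i(u,v)|$ and $0 \le r_i \le 1$. By Lemma 3.2(a) there are two cases.

If $(2A-M)(u,v) = 1$, then $M(u,v) \le 1$, so at most two of the $r_i$ are nonzero by Lemma 3.2(b). Hence
$$W(u,v)^2 \le (1+\sigma)^2 \le 1+2\sigma+2\sum_i r_i^2 .$$

If $(2A-M)(u,v) = -1$, then
$$W(u,v)^2 \le (\sigma-1)^2 \le 1-2\sigma+5\sum_i r_i^2 \le 1+\sigma+2\sum_i r_i^2 .$$

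This proves (1). The nonzero entries in each row of $R_i$ are $\pm r(1),\dots,\pm r(5)$. Summing (1) over a row therefore gives at most
$$n-1+20\sum_{d=1}^5 \bigl(r(d)+r(d)^2\bigr) = n-1+20\Bigl(\frac{55}{36}+\frac{979}{1296}\Bigr) < n+45. \qquad\blacksquare$$

### 3.2 The lower bound

For $0<x<\pi$, put
$$\varphi(x) = \cot x - 2\sum_{d=1}^5 r(d)\sin 2dx = \cot x\,\Bigl(\frac{\sin 6x}{6\sin x}\Bigr)^2 .$$
To check the second equality, use Fejér's identity $(\sin 6x/\sin x)^2 = \sum_{|j|\le5}(6-|j|)\cos 2jx$. After multiplication by $\sin x$, both expressions become $\frac1{36}\sum_{d=0}^5(11-2d)\cos(2d+1)x$. In particular, $\varphi \ge 0$ on $(0,\pi/2)$ and $\varphi(\pi-x) = -\varphi(x)$. Let
$$\tau = \sum_{j=2}^{(n-1)/2}\varphi(\pi j/n).$$

**Lemma 3.4.** $\sqrt{n(n-11)}\;\|W\| \ge 2n(n-11) - 10\,\tau\sqrt n$.

*Proof.* Choose an orthogonal projection $\Pi$ of rank $n-11$ that annihilates $\mathbf 1$ and the ten vectors $\cos(2\pi p_i/n)$ and $\sin(2\pi p_i/n)$. Put $Y = \Pi A$. By (P1), $Y$ has zero row and column sums, and $YY^{\mathsf T} = n\Pi$. So $Y$ has operator norm $\sqrt n$, and
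$$\|Y\|^2 = \langle Y,A\rangle = n(n-11).$$

Define
$$K_i(u,v) = B_i(u,v) - R_i(u,v) - \tfrac2n\,(p_i(v)-p_i(u)).$$
Since the rows and columns of $Y$ sum to zero, $\langle Y,B_i-R_i\rangle = \langle Y,K_i\rangle$.

For $d = d_i(u,v) \ne 0$ we have $K_i(u,v) = 1-2d/n-r(d)+r(n-d)$. Thus $K_i$ is a skew-symmetric circulant when the vertices are listed in the order of voter $i$. With $\omega = e^{2\pi\sqrt{-1}/n}$, its eigenvectors are $v \mapsto \omega^{jp_i(v)}$. The eigenvalue is $0$ for $j=0$. For $1 \le j \le n-1$ it is $\sqrt{-1}\,\varphi(\pi j/n)$, because
$$\sum_{d=1}^{n-1}\Bigl(1-\frac{2d}n\Bigr)\omega^{jd} = \frac{1+\omega^j}{1-\omega^j} = \sqrt{-1}\,\cot\frac{\pi j}{n}.$$

Let $K_i'$ be $K_i$ with the eigenvalues for $j=1$ and $j=n-1$ replaced by zero. The projection $\Pi$ annihilates these two eigenvectors, so $\langle Y,K_i\rangle = \langle Y,K_i'\rangle$. The singular values of $K_i'$ sum to $2\tau$, and $\langle Y,ab^{\mathsf T}\rangle \le \sqrt n$ for unit vectors $a$ and $b$. The singular value decomposition of $K_i'$ now gives $\langle Y,K_i'\rangle \le 2\tau\sqrt n$. Therefore
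$$\|Y\|\,\|W\| \ge \langle Y,W\rangle = 2\langle Y,A\rangle - \sum_{i=1}^5\langle Y,K_i'\rangle \ge 2n(n-11)-10\,\tau\sqrt n. \qquad\blacksquare$$

### 3.3 Conclusion of the proof

Lemmas 3.3 and 3.4 give
$$2(n-11) - \frac{10\,\tau}{\sqrt n} \;\le\; \sqrt{(n-11)(n+45)}. \tag{2}$$
By the inequality of arithmetic and geometric means, the right side is at most $\frac34(n-11)+\frac13(n+45)$. Hence $11n-345 \le 120\,\tau/\sqrt n$. Appendix A shows that $\tau < \frac n\pi(\ln n-3.1)+1$, so
$$11n-345 \;<\; \frac{120}{\pi}\sqrt n\,(\ln n-3.1) + \frac{120}{\sqrt n}. \tag{3}$$

At $n=59$ the left side of (3) is $304$, while the right side is less than $303$. The derivative of the right side is at most $\frac{60}{\pi}(\ln n-1.1)/\sqrt n$. This bound is less than $8$ at $n=59$ and decreases from there, whereas the left side has derivative $11$. So (3) fails for every $n \ge 59$, which proves Theorem 3.1. $\blacksquare$

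The proof made no use of predictability or of automorphisms. The next section shows that it covers a tournament that meets the threshold.

## 4. Paley(71) meets the threshold and is not the majority of five voters

**Theorem 4.1.** *$\mathrm{Paley}(71)$ has $\alpha^* \ge 3/5$ and is not 5-inducible.*

*Proof.* Non-inducibility follows from Theorem 3.1. The 35 nonzero squares modulo 71 are

> 1, 2, 3, 4, 5, 6, 8, 9, 10, 12, 15, 16, 18, 19, 20, 24, 25, 27, 29, 30, 32, 36, 37, 38, 40, 43, 45, 48, 49, 50, 54, 57, 58, 60, 64,

and their sum is $994$. For each such square $s$, the order $(0,1,\dots,70)$ makes exactly $s$ of the 71 arcs $u \to u+s$ backward. So $994 = \frac25\cdot2485$ of the $2485$ arcs are backward.

The maps $x \mapsto ax+b$, with $a$ a nonzero square, form a group of automorphisms that is transitive on arcs. The image of our order under a uniformly random such map therefore makes each arc forward with probability $3/5$. $\blacksquare$

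## 5. Discussion and open problems

The strict failure of the threshold conjecture needs no computation, and it occurs for every odd number of voters from five on. For five voters, the conjecture itself can be refuted by hand on 71 vertices. Three questions remain.

1. **Paley(43) by hand.** The argument of Section 3 does not reach this order. The count in Lemma 3.2(b) needs $n \ge 55$. Moreover, inequality (2) is true at $n=43$, where its two sides are about $49.5$ and $53.1$.
2. **Paley(47).** Given Theorem 3.1 and the computations of Bachmeier et al. (2019) and of Chindelevitch and Harutyunyan (2026a, 2026b), this is the only Paley tournament of prime order whose 5-inducibility we do not know. Its predictability is $14/23$ (Chindelevitch and Harutyunyan 2026a). Extending Section 3 to $n=47$ would thus give a hand proof of the strict failure at moderate size.
3. **The predictability of Paley(71).** Is it exactly $3/5$? A single order with more than 1491 forward arcs would make Theorem 4.1 strict.

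## References

Alon N, Spencer JH (2016) *The Probabilistic Method*, 4th edn. Wiley

Bachmeier G, Brandt F, Geist C, Harrenstein P, Kardel K, Peters D, Seedig HG (2019) $k$-Majority digraphs and the hardness of voting with a constant number of voters. *Journal of Computer and System Sciences* 105:130–157

Brandt F, Frank F (2026) Recognizing $k$-inducible digraphs is NP-complete. arXiv:2611.27965

Chindelevitch L, Harutyunyan A (2026a) Tournaments determined by three and five voters. arXiv:2607.26690

Chindelevitch L, Harutyunyan A (2026b) Tournaments not inducible by five voters. arXiv:2609.13924

Dushnik B, Miller EW (1941) Partially ordered sets. *American Journal of Mathematics* 63:600–610

Eckart C, Young G (1936) The approximation of one matrix by another of lower rank. *Psychometrika* 1:211–218

Eggermont C, Hurkens C, Woeginger GJ (2013) Realizing small tournaments through few permutations. *Acta Cybernetica* 21(2):267–271

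Erdős P, Szekeres G (1935) A combinatorial problem in geometry. *Compositio Mathematica* 2:463–470

McGarvey DC (1953) A theorem on the construction of voting paradoxes. *Econometrica* 21(4):608–610

Satake S (2019) A constructive solution to a problem of ranking tournaments. arXiv:1902.10204

Shepardson D, Tovey CA (2009) Smallest tournaments not realizable by 2/3-majority voting. *Social Choice and Welfare* 33(3):495–503

Stevens WL (1939) Solution to a geometrical problem in probability. *Annals of Eugenics* 9:315–320

## Appendix A. The estimate for $\tau$

**Lemma A.1.** *For odd $n \ge 59$, $\ \tau < \frac n\pi(\ln n-3.1)+1$.*

*Proof.* Put $y = \pi/(2n) < 0.027$, so that $\pi j/n = 2jy$. Since $\cot$ is convex on $(0,\pi/2]$,
$$\sum_{j=2}^{(n-1)/2}\cot 2jy \;\le\; \frac1{2y}\int_{3y}^{\pi/2}\cot x\,dx \;=\; \frac1{2y}\ln\frac1{\sin 3y}.$$
For $1 \le d \le 5$, telescoping gives
$$\sum_{j=1}^{(n-1)/2}2\sin 4jdy = \frac{\cos 2dy-(-1)^d}{\sin 2dy},$$
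which equals $\cot dy$ for odd $d$ and $-\tan dy$ for even $d$. Insert these into the first expression for $\varphi$, and correct for the missing term $j=1$. This yields
$$\tau \le \frac1{2y}\ln\frac1{\sin 3y} - \frac{25\cot y+9\cot 3y+\cot 5y}{36} + \frac{16\tan 2y+4\tan 4y}{36} + 2\sum_{d=1}^5 r(d)\sin 4dy .$$

For $0<z<0.2$ we have $\ln(1/\sin z) \le \ln(1/z)+z^2$, $\cot z \ge 1/z-z$ and $\tan z \le 2z$. Also $\sin 4dy \le 4dy$ and $\sum_d d\,r(d) = 105/36$. Hence
$$\tau \le \frac1{2y}\Bigl(\ln\frac1{3y}-\frac{47}{30}\Bigr) + \Bigl(\frac92+\frac{57}{36}+\frac{96}{36}+\frac{840}{36}\Bigr)y < \frac n\pi\Bigl(\ln n-\ln\frac{3\pi}2-\frac{47}{30}\Bigr)+33y .$$
Finally, $\ln(3\pi/2)+47/30 > 3.1$ and $33y<1$. $\blacksquare$
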